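\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[An ergodic characterization of property (T)]{Nested random partitions and an ergodic characterization of property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally compact second countable group fails to have property (T) if and only if it has an ergodic measure-preserving action in which some set is displaced by finite but unbounded amounts. This answers a question of Robertson and Steger. The displacement can be prescribed exactly: it may be any unbounded sublinear Bernstein function of an unbounded displacement occurring in an arbitrary action. This class of functions is optimal.
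\end{abstract}

\maketitle

\section*{Introduction}

Kazhdan's property (T) requires every unitary representation with almost invariant vectors to have a nonzero invariant vector; see \cite{bhv} for the general theory. Robertson and Steger \cite[Theorem 2.1]{rs} showed that a countable group has property (T) exactly when, for every set $S$ in every measure-preserving action, the function $g\mapsto\mu(S\triangle gS)$ is bounded as soon as it is finite. They asked whether ergodic actions suffice.

We show that they do, and determine what is lost in passing to an ergodic action. Throughout, $G$ is a locally compact second countable group, measure spaces are standard and $\sigma$-finite, and actions are Borel and measure-preserving. The main result, proved in Theorems \ref{exact}, \ref{optimal} and \ref{T}, is the following.

\medskip

{\sl
The group $G$ has property (T) if and only if, in every ergodic action, every set $S$ with $\mu(S\triangle gS)<\infty$ for all $g$ satisfies $\sup_g\mu(S\triangle gS)<\infty$.

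More precisely, suppose that $\ell(g)=\nu(T\triangle gT)$ is finite and unbounded, for some set $T$ in some action of $G$. Let $F$ be an unbounded Bernstein function with $F(0)=0$ and $F(s)=o(s)$ as $s\to\infty$. Then there are an essentially free action, all of whose Cartesian powers are ergodic, and a set $S$ such that
$$\mu(S\triangle gS)=F(\ell(g))\qquad(g\in G).$$
No other continuous unbounded function $F$ has this property for all $G$ and $\ell$, even if the action is only required to be ergodic.
}

\medskip

Thus $F(s)=s^\beta$ is allowed for $0<\beta<1$, while $F(s)=s$ is not. For an unbounded negative definite function $\psi$, the construction of \cite{rs} gives the displacement $\psi^{1/2}$. We obtain $\psi^\alpha$ from an ergodic action whenever $0<\alpha<1/2$, and for $\ZZ^2$ the exponent $1/2$ can fail even up to constants. Theorems \ref{noloss} and \ref{gauss} describe two situations in which little or nothing is lost.

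\begin{remark}\label{cycles}
One cannot simply pass to an ergodic component. Let $\ZZ$ act on the disjoint union of the cycles $\ZZ/2^j\ZZ$, $j\ge1$, where the $j$th cycle has total mass $j$, and let $S$ consist of $2^{j-1}$ consecutive points of each cycle. The generator displaces $S$ by $\sum_j 2j2^{-j}<\infty$, and $2^{j-1}$ displaces it by at least $j$. Yet the displacement is bounded on each ergodic component.
\end{remark}

Without ergodicity, the theorem of \cite{rs} was recast in terms of measured walls in \cite{cmv} and extended to locally compact groups in \cite[Theorem 1.3]{cdh}. Danilenko \cite{d} characterized property (T) and the Haagerup property by F{\o}lner sequences in weakly mixing infinite measure-preserving actions. Arano, Isono and Marrakchi \cite{aim} constructed weakly mixing nonsingular Gaussian actions of all groups without property (T). Closest to our question is the work of Marrakchi and Vaes \cite{mv}, recalled in Section \ref{root}, which yields ergodic examples for countable groups having cocycles in suitable representations. We know of no earlier answer for general groups.

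\begin{definition}
A function $\ell:G\to[0,\infty)$ is a {\it displacement function} if $\ell(g)=\mu(S\triangle gS)$ for some measurable set $S$ in some action of $G$.
\end{definition}

The cocycle $g\mapsto\chi_{gS}-\chi_S\in L^2(\mu)$ is measurable and hence continuous. So a displacement function is continuous and negative definite, and $\ell(x^{-1}y)$ is a left invariant pseudometric. All negative definite functions are taken to be real, continuous and zero at $e$.

\begin{definition}\label{adapted}
Let $\ell$ be an unbounded displacement function. Let $\cL$ be a countable family of subgroups, with $G\in\cL$, on each of which $\ell$ is unbounded. An action of $G$ on $(\Om,\mu)$ is {\it adapted} to $(\ell,\cL)$ if:

\noindent(a) it is essentially free;

\noindent(b) a subgroup $\Lambda$ acts ergodically on $\Om^k$ for all $k\ge1$ whenever $\Lambda\in\cL$, and also whenever $\Lambda$ is generated by a compact set and $\ell$ is unbounded on $\Lambda$;

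\noindent(c) $\mu(A\cap gA)\to0$ as $\ell(g)\to\infty$, for every set $A$ of finite measure.
\end{definition}

\section{nested partitions}

In this section and the next, fix a displacement function $\ell$, put $d(x,y)=\ell(x^{-1}y)$, and fix a countable dense subgroup $\G$ of $G$. A random structure on $\G$ is {\it invariant} if its law is preserved by left translations. A {\it colouring} is an invariant random map $\xi:\G\to\{-1,1\}$ with $\EE\,\xi(x)=0$. A continuous function $\varphi$ on $G$ is a {\it correlation function} if some colouring satisfies $\EE\,\xi(x)\xi(y)=\varphi(x^{-1}y)$ for all $x,y\in\G$.

We start from a Poisson process of walls, as do Mukherjee and Recke \cite{mr}.

\begin{proposition}\label{poisson}
For each $t\ge0$ there is an invariant random partition $\Pi_t$ of $\G$ in which $x$ and $y$ share a cell with probability $e^{-td(x,y)}$. For every probability measure $\rho$ on $[0,\infty)$, the function $\int e^{-t\ell}\,d\rho(t)$ is a correlation function.
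\end{proposition}

{\sc Proof:} Write $\ell(g)=\nu(T\triangle gT)$ for an action on $(Y,\nu)$. Take a Poisson process on $Y\times(0,\infty)$ with intensity $\nu\otimes ds$. Put $x$ and $y$ in the same cell of $\Pi_t$ when $(xT\triangle yT)\times(0,t]$ contains no point of the process. For the second assertion, choose $t$ independently with law $\rho$, and give the cells of $\Pi_t$ independent uniform signs.
\qed

\medskip

Fix a strictly decreasing sequence $(u_n)_{n\ge0}$ tending to $0$. To {\it cut a partition at level $n$} is to subdivide each of its cells by a separate, independent copy of $\Pi_{u_n-u_{n+1}}$. This is the nesting operation behind the STIT tessellations of Nagel and Weiss \cite{nw}, which are known to be mixing \cite{l}.

\begin{proposition}\label{nested}
There is an invariant random sequence $(\cP_n)_{n\ge0}$ of partitions of $\G$ such that:

\noindent(i) given $(\cP_j)_{j>n}$, the partition $\cP_n$ is obtained by cutting $\cP_{n+1}$ at level $n$;

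\noindent(ii) almost surely, each finite set lies in one cell of $\cP_n$ for all large $n$.

\noindent Writing $x\sim_n y$ when $x$ and $y$ share a cell of $\cP_n$, we have
\begin{equation}\label{two}
\PP(x\sim_n y)=e^{-u_nd(x,y)}.
\end{equation}
\end{proposition}

{\sc Proof:} Enumerate $\G$ as $z_1,z_2,\dots$, and take independent partitions $\Pi_{n,i}$, $n\ge0$, $i\ge1$, where $\Pi_{n,i}$ is a copy of $\Pi_{u_n-u_{n+1}}$. We use the following rule: a cell of $\cP_{n+1}$ whose first element is $z_i$ is subdivided by $\Pi_{n,i}$.

Let $A$ be an initial segment of the enumeration. The probability that $\Pi_{n,1}$ splits $A$ is at most $(u_n-u_{n+1})\sum_{x,y\in A}d(x,y)$, so almost surely this happens for only finitely many $n$. Hence exactly one sequence of partitions of $A$ obeys the rule and is trivial for large $n$. These sequences are compatible as $A$ grows, and define $(\cP_n)$. Property (ii) is clear. Property (i) holds because $(\cP_j)_{j>n}$ depends only on the $\Pi_{j,i}$ with $j>n$.

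For any sequence satisfying (i), the restrictions to a finite set form a Markov chain as $n$ decreases, with transitions determined by the laws of the $\Pi_t$. By (ii), its state at time $n$ is the trivial partition with probability tending to $1$. So (i) and (ii) determine the law of the sequence, which is therefore invariant. They also give
$\PP(x\sim_ny)=\prod_{j\ge n}e^{-(u_j-u_{j+1})d(x,y)}$, which is \eqref{two}.
\qed

\medskip

Now fix correlation functions $\varphi_n$, $n\ge0$. Given the partitions, attach to each cell of $\cP_n$ a colouring with correlation function $\varphi_n$ and, if $n\ge1$, a uniform element of $\ZZ/2\ZZ$. All these choices are independent. Let $\xi_n(x)$ be the value at $x$ of the colouring attached to the cell of $x$ in $\cP_n$, and let $\sigma_n(x)\in\ZZ/2\ZZ$ be the element attached to that cell. The whole system is invariant, and
\begin{equation}\label{corr}
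\EE\,\xi_n(x)\xi_n(y)=e^{-u_nd(x,y)}\varphi_n(x^{-1}y).
\end{equation}

Let $Q_n$ be the invariant law of $(\cP_j,\xi_j,\sigma_j)_{j\le n}$ obtained by starting the construction from $\cP_n=\{\G\}$. Our operations commute in law with restriction to a subset, and they treat different cells independently. This gives the following property.

\medskip
\noindent(I) {\it Given $(\cP_j)_{j\ge n}$, the restrictions of $(\cP_j,\xi_j,\sigma_j)_{j\le n}$ to the cells of $\cP_n$ are independent, and each has the law of the restriction of $Q_n$ to that cell.}
\medskip

We next define an infinite measure. Let $L=\bigoplus_{n\ge1}\ZZ/2\ZZ$, and let $L_n$ be the sum of the first $n$ summands, with $L_0=\{0\}$. For $a\in L$ let $N(a)$ be the least $n$ with $a\in L_n$. The number of $a$ with $N(a)=n$ is
$$w_0=1,\qquad w_n=2^{n-1}\quad(n\ge1).$$
Put $\sigma(x)=(\sigma_n(x))_{n\ge1}$. By Proposition \ref{nested}(ii), $\sigma(x)-\sigma(y)\in L$ almost surely.

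Let $\Om$ be the space of triples $((\cP_n),(\xi_n),h)$, where $h=(h_n)_{n\ge1}$ is a map from $\G$ to $L$. The group $\G$ acts on $\Om$ by translation. Let $\mu$ be the sum, over $a\in L$, of the laws of the random triples in which
$$h(x)=a+\sigma(x)-\sigma(e).$$
Put
$$\Om_n=\{h(e)\in L_n\},\qquad S=\{\xi_{N(h(e))}(e)=1\}.$$
The sets $\Om_n$ exhaust $\Om$, and $\mu(\Om_n)=2^n$. The coordinate $h$ plays a part similar to that of the restricted infinite products in \cite{d}.

\begin{proposition}\label{measure}
The measure $\mu$ is $\G$-invariant. For $g\in\G$ we have $\mu(S\triangle gS)=\ell'(g)$, where
\begin{equation}\label{disp}
\ell'(g)=\frac12\sum_{n\ge0}w_n\bigl(1-e^{-u_n\ell(g)}\varphi_n(g)\bigr).
\end{equation}
Moreover, for $n\ge m$,
\begin{equation}\label{zero}
\mu(\Om_m\cap g\Om_m)\le2^m\bigl(e^{-u_n\ell(g)}+2^{m-n}\bigr).
\end{equation}
\end{proposition}

{\sc Proof:} Translating $\mu$ by $g$ changes the base point in its definition from $e$ to $g$. This replaces $a$ by $a+\sigma(e)-\sigma(g)$, which for each outcome is a permutation of $L$. Hence $\mu$ is invariant.

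Fix $a\in L$ with $N(a)=n$, and condition on the partitions and on $\sigma$. Membership of $S$ and of $gS$ is decided by the signs $\xi_n(e)$ and $\xi_{N(h(g))}(g)$. If $e\sim_ng$, then $h(e)$ and $h(g)$ agree in all coordinates $j\ge n$, so $N(h(g))=n$. The two signs then come from the same colouring and have correlation $\varphi_n(g)$. If $e\not\sim_ng$, they come from different levels or from different cells, and have correlation $0$. By \eqref{two}, they differ with probability $\frac12(1-e^{-u_n\ell(g)}\varphi_n(g))$. Summing over $a$ gives \eqref{disp}.

On $\Om_m\cap g\Om_m$ we have $\sigma_j(e)=\sigma_j(g)$ for $m<j\le n$. Given that $e\not\sim_ng$, this has probability $2^{m-n}$. This proves \eqref{zero}.
\qed

\medskip

By invariance, if $E$ is an event determined by the partitions and colourings, then for every $x\in\G$
\begin{equation}\label{mass}
\mu(E\cap x\Om_m)=2^m\,\PP(E).
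\end{equation}

\section{ergodicity}

Let $A$ be a finite subset of $\G$ containing $e$. Let $D(A,m)$ be the part of $\Om_m$ on which $A$ lies in one cell of $\cP_m$. A {\it test function} on $\Om^k$ is a function
$$f=\chi_{D(A,m)^k}\,\phi,$$
where $\phi$ is a real function of the restrictions to $A$ of $(\cP_j,\xi_j,h_j)_{j\le m}$ in the $k$ factors. It takes finitely many values.

Test functions are dense in $L^1(\Om^k)$. Indeed, an integrable function can be approximated by a function of finitely many coordinates, cut off to some $\Om_{m_0}^k$. Choose $A$ to contain the points of $\G$ involved, multiply by $\chi_{D(A,m)^k}$, and let $m\to\infty$. By subtracting a multiple of $\chi_{D(A,m)^k}$, we see also that the test functions of integral zero are dense among all functions of integral zero.

Let $\Aut(\Om,\mu)$ be the Polish group of measure-preserving automorphisms modulo null sets, with the topology of pointwise convergence on $L^1$. By Mackey's theorem \cite{m}, every continuous homomorphism from $G$ to this group is induced by a Borel action on an isomorphic measure space.

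\begin{proposition}\label{extend}
The action of $\G$ extends to a continuous homomorphism $G\to\Aut(\Om,\mu)$.
\end{proposition}

{\sc Proof:} Let $f$ be a test function on $\Om$ and let $\gamma\in\G$. Both $f$ and $\gamma f$ vanish outside $\Om_m\cup\gamma\Om_m$. They agree on the event that $x\sim_0\gamma x$ and $\xi_j(x)=\xi_j(\gamma x)$ for all $x\in A$ and $j\le m$. By \eqref{two} and \eqref{corr}, the probability of this event tends to $1$ as $\gamma\to e$ in $G$. Hence $\|\gamma f-f\|_1\to0$, by \eqref{mass}. So the homomorphism is continuous on $\G$. A continuous homomorphism from a dense subgroup into a Polish group extends continuously to the whole group.
\qed

\begin{proposition}\label{key}
Let $f=\chi_{D(A,m)^k}\phi$ be a test function on $\Om^k$ of integral zero. There is a constant $C$ such that, for all $n\ge m$, all $M$ and all $g_1,\dots,g_M\in G$,
$$\Bigl\|\frac1M\sum_ig_if\Bigr\|_1\le Cu_{n+1}\max_i\ell(g_i)+C\,2^{nk/2}\Bigl(\frac1{M^2}\sum_{i,j}e^{-u_nd(g_i,g_j)}\Bigr)^{1/2}.$$
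\end{proposition}

{\sc Proof:} Both sides are continuous in the $g_i$, so we may take them in $\G$. We may also assume that $f\ne0$ in $L^1$. Write $f=\chi_{D(A,n)^k}\phi_n$, where $\phi_n$ depends only on the restrictions to $A$ of the coordinates of level at most $n$.

Under the probability measure $2^{-n}\mu|_{\Om_n}$, the partitions, the colourings and $(h_j)_{j\le n}$ have the same joint law as the partitions, the colourings and $(\sigma_j)_{j\le n}$ have under $\PP$. This is because $(\sigma_j(e))_{j\le n}$ is uniform, and independent of the partitions, the colourings and the differences $\sigma(x)-\sigma(e)$. We may therefore apply (I) on $\Om_n$, with $h_j$ in place of $\sigma_j$. It gives
$\int f\,d\mu^k=\mu(D(A,n))^k\int\phi_n\,dQ_n^k$, and so
\begin{equation}\label{centred}
\int\phi_n\,dQ_n^k=0.
\end{equation}

For $g\in\G$ let $J_g$ be the set on which $e\sim_{n+1}g$ in every factor, and put $f_g=\chi_{J_g}\,gf$. Since $gf$ vanishes outside $(g\Om_m)^k$, \eqref{two} and \eqref{mass} give
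\begin{equation}\label{cutoff}
\|gf-f_g\|_1\le k2^{mk}\|f\|_\infty\,u_{n+1}\ell(g).
\end{equation}
On $J_g$ we have $h(g)-h(e)\in L_n$ in every factor. Hence
$$f_g=\chi_{\Om_n^k}\,\chi_{E_g}\,g\phi_n,$$
where $E_g$ is the part of $J_g$ on which $gA$ lies in one cell of $\cP_n$ in every factor. The set $E_g$ is determined by the partitions $\cP_j$, $j\ge n$.

Condition on these partitions in all factors, and suppose that $E_g\cap E_{g'}$ occurs. If $g\not\sim_ng'$ in every factor, then $g\phi_n$ and $g'\phi_n$ are independent, by (I). Each has mean zero, by \eqref{centred} and the invariance of $Q_n$. Thus only the set on which $g\sim_ng'$ in some factor contributes to $\langle f_g,f_{g'}\rangle$. By \eqref{two} and \eqref{mass},
\begin{equation}\label{orth}
|\langle f_g,f_{g'}\rangle|\le k2^{mk}\|f\|_\infty^2\,e^{-u_nd(g,g')}.
\end{equation}
The function $M^{-1}\sum_if_{g_i}$ vanishes outside a set of measure $2^{nk}$, so its $L^1$ norm is at most $2^{nk/2}$ times its $L^2$ norm. The result now follows from \eqref{cutoff} and \eqref{orth}.
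\qed

\begin{proposition}\label{glue}
Let $\ell$ and $\cL$ be as in Definition \ref{adapted}, and let $t_n>0$ for $n\ge0$. One can choose the sequence $(u_n)$, with $u_n\le t_n$, so that the following holds. Whenever $\varphi_n$ are correlation functions for which the function $\ell'$ in \eqref{disp} is finite on $G$ and continuous at $e$, it is the displacement function of an action adapted to $(\ell,\cL)$.
\end{proposition}

{\sc Proof:} List $\cL$ as $\Lambda_1,\Lambda_2,\dots$, allowing repetitions, and put $u_0=t_0$. Given $u_n$, put
$$M_n=2^{n^2},\qquad R_n=(n^2+1)/u_n.$$
In each of $\Lambda_1,\dots,\Lambda_n$ choose $M_n$ elements at mutual distances at least $R_n$. Choose $R_n'\ge3M_nR_n$ bounding $\ell$ on all these elements, and put $u_{n+1}=\min(t_{n+1},2^{-n}/R_n')$. Then $u_{n+1}\le u_n/3$.

Let $\Lambda$ be a subgroup as in (b). We claim that for large $n$ it contains elements $g_1,\dots,g_{M_n}$ with
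$$\ell(g_i)\le R_n',\qquad d(g_i,g_j)\ge R_n\quad(i\ne j).$$
For $\Lambda\in\cL$ this has been arranged. Otherwise $\ell$ is at most some $r$ on a generating set of $\Lambda$. Since $\ell$ is unbounded on $\Lambda$, the set $\ell(\Lambda)$ meets every interval $[s,s+r]$, $s\ge0$. Once $R_n\ge r$, we may take $g_i$ with $2iR_n\le\ell(g_i)\le(2i+1)R_n$. This proves the claim.

For these elements the bound in Proposition \ref{key} is at most
$$C2^{-n}+C\,2^{nk/2}(2/M_n)^{1/2},$$
which tends to $0$. Hence a bounded $\Lambda$-invariant function on $\Om^k$ annihilates every test function of integral zero, and is constant. This proves (b). Inequality \eqref{zero} extends to $G$ by continuity, and gives (c).

Each term of \eqref{disp} is continuous on $G$, and on $\G$ it equals $w_n\PP(\xi_n(e)\ne\xi_n(g))$. So each term is symmetric and subadditive. The same is then true of $\ell'$, which is therefore continuous everywhere. Let $\gamma_i\to g$, with $\gamma_i\in\G$. Then $\chi_{\gamma_iS}\to\chi_{gS}$ in measure on sets of finite measure, and Fatou's lemma gives
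$$\mu(gS\triangle\gamma_iS)\le\liminf_j\ell'(\gamma_j^{-1}\gamma_i)=\ell'(g^{-1}\gamma_i)\longrightarrow0.$$
Thus $\mu(S\triangle gS)=\ell'(g)$ for all $g\in G$.

It remains to arrange (a). The group $G$ has an essentially free mixing action on a probability space $Z$ \cite[Remark 1.1]{kpv}. Replace $\Om$ and $S$ by $\Om\times Z$ and $S\times Z$. This preserves (c) and the displacement function. To check (b), regard a bounded $\Lambda$-invariant function on $\Om^k\times Z^k$ as an equivariant map $\Phi:\Om^k\to L^2(Z^k)$. The function $\|\Phi(\omega)-\Phi(\omega')\|$ on $\Om^{2k}$ is invariant, hence constant. The constant is $0$, because $L^2(Z^k)$ is separable. So $\Phi$ is a single $\Lambda$-invariant vector. Since $\Lambda$ is not relatively compact and $Z^k$ is mixing, this vector is a constant function.
\qed

\section{prescribed displacement}

By a {\it Bernstein function} we mean a function on $[0,\infty)$ of the form
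$$F(s)=cs+\int_{(0,\infty)}(1-e^{-ts})\,d\rho(t),$$
where $c\ge0$ and $\rho$ is a positive measure with $\int\min(1,t)\,d\rho(t)<\infty$. Here $c=\lim_{s\to\infty}F(s)/s$, and we call $F$ {\it sublinear} if $c=0$. Examples are $\log(1+s)$ and $s^\beta$, $0<\beta<1$. It is classical that Bernstein functions preserve the class of $L^1$ metrics; see \cite[Chapter 9]{dl}. The point of the next theorem is the ergodicity.

\begin{theorem}\label{exact}
Let $\ell$ and $\cL$ be as in Definition \ref{adapted}, and let $F$ be an unbounded sublinear Bernstein function. There are an action of $G$ adapted to $(\ell,\cL)$ and a measurable set $S$ such that
$$\mu(S\triangle gS)=F(\ell(g))\qquad(g\in G).$$
\end{theorem}

{\sc Proof:} The measure $\rho$ is infinite, but it is finite on $[t,\infty)$ for each $t>0$. So $2\rho$ is the image of Lebesgue measure on $(0,\infty)$ under the positive nonincreasing function
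$$q(r)=\sup\{t>0:2\rho([t,\infty))\ge r\}.$$
Let $\rho_0$ be the image under $q$ of the uniform probability measure on $(0,1]$, and $\rho_n$ that of the uniform probability measure on $(2^{n-1},2^n]$. Then $2\rho=\sum_nw_n\rho_n$, and $\rho_n$ is carried by $[t_n,\infty)$, where $t_n=q(2^n)$.

Choose $u_n\le t_n$ by Proposition \ref{glue}. By Proposition \ref{poisson},
$$\varphi_n=\int e^{-(t-u_n)\ell}\,d\rho_n(t)$$
is a correlation function. With this choice, \eqref{disp} becomes
$$\ell'=\frac12\sum_nw_n\int(1-e^{-t\ell})\,d\rho_n(t)=F\circ\ell,$$
and Proposition \ref{glue} applies.
\qed

\medskip

Suppose, as in Remark \ref{cycles}, that almost every ergodic component of an action has bounded displacement. Sorting the components by the integer part of the bound expresses the displacement function as a sum of bounded ones. In this situation the loss can be made to grow as slowly as we please.

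\begin{theorem}\label{noloss}
Let $\ell$ and $\cL$ be as in Definition \ref{adapted}, and suppose that $\ell=\sum_{i\ge1}\ell_i$, where the $\ell_i$ are bounded displacement functions. Let $\theta:[0,\infty)\to[0,\infty)$ be continuous, concave and unbounded, with $\theta(0)=0$. There are an action adapted to $(\ell,\cL)$ and a set $S$ such that
$$|\mu(S\triangle gS)-\ell(g)|\le\theta(\ell(g))\qquad(g\in G).$$
\end{theorem}

{\sc Proof:} The function $\theta$ is increasing, and $\theta(s)\ge\min(1,ts)\,\theta(1/t)$ for $t>0$. Choose $t_n$ with $\theta(1/t_n)\ge2^nw_n$, and then $u_n\le t_n$ by Proposition \ref{glue}.

Split the nonnegative integers into consecutive finite blocks $I_1,I_2,\dots$. Since $\ell_i$ is bounded, we can make $K_i=\sum_{n\in I_i}w_n$ so large that $\ell_i^2/K_i\le2^{-i}\theta(\ell_i)$ on $G$. For $n\in I_i$ put $\varphi_n=e^{-2\ell_i/K_i}$. This is a correlation function, by Proposition \ref{poisson} applied to $\ell_i$. Let
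$$\ell''=\frac12\sum_nw_n(1-\varphi_n)=\sum_i\frac{K_i}2\bigl(1-e^{-2\ell_i/K_i}\bigr).$$
Then $0\le\ell-\ell''\le\sum_i\ell_i^2/K_i\le\theta(\ell)$, and
$$0\le\ell'-\ell''\le\frac12\sum_nw_n\min(1,t_n\ell)\le\theta(\ell).$$
Hence $|\ell'-\ell|\le\theta(\ell)$. In particular $\ell'$ is finite and continuous at $e$, so Proposition \ref{glue} applies.
\qed

\medskip

In general some loss is unavoidable. The function $|g_1|+|g_2|$ is a displacement function on $\ZZ^2$, coming from a half-line in each of two copies of $\ZZ$. No ergodic action has displacement of this order.

\begin{proposition}\label{plane}
If $\ell$ is the displacement function of a set $S$ in an ergodic action of $\ZZ^2$, then $\liminf_{g\to\infty}\ell(g)/\|g\|=0$.
\end{proposition}

{\sc Proof:} Write $\ZZ^2$ multiplicatively, and put $b(g)=\chi_{gS}-\chi_S\in L^1(\mu)$. Since $b(gg')=b(g)+g\,b(g')$, the map $\tau(g)=\int b(g)\,d\mu$ is a homomorphism to $\RR$.

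Fix $g$, and consider the finite signed measure $\lambda(E)=\int_Eb(g)\,d\mu$ on the $\sigma$-algebra of $g$-invariant sets. The identity
$$g'b(g)-b(g)=g\,b(g')-b(g')$$
shows that $\lambda$ is $\ZZ^2$-invariant. So are its positive and negative parts. Each is absolutely continuous with respect to $\mu$, and so has a smallest carrying set modulo $\mu$-null sets. These two sets are invariant and disjoint, so one of them is null. Thus $\lambda$ has total variation $|\tau(g)|$.

It follows that $|\int f\,b(g)\,d\mu|\le|\tau(g)|$ for every $g$-invariant $f$ with $|f|\le1$. By the Hahn--Banach theorem, the distance from $b(g)$ to the subspace $\{gv-v:v\in L^1\}$ is at most $|\tau(g)|$. Since $b(g^n)=\sum_{j=0}^{n-1}g^jb(g)$, we obtain
$$\limsup_{n\to\infty}\ell(g^n)/n\le|\tau(g)|.$$
Finally, $\inf_{g\ne e}|\tau(g)|/\|g\|=0$ for every homomorphism $\tau:\ZZ^2\to\RR$.
\qed

\begin{theorem}\label{optimal}
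For a continuous unbounded function $F:[0,\infty)\to[0,\infty)$, the following are equivalent:

\noindent(i) $F$ is a sublinear Bernstein function;

\noindent(ii) for every countable group and every unbounded displacement function $\ell$ on it, $F\circ\ell$ is the displacement function of an ergodic action.
\end{theorem}

{\sc Proof:} Theorem \ref{exact} shows that (i) implies (ii). Assume (ii), so that in particular $F(0)=0$. The finite unions of intervals $[p,q)$ with rational endpoints form a countable group under symmetric difference. Let such a set $B$ act on $\RR\times\{0,1\}$ by exchanging the two points above each point of $B$. The set $\RR\times\{0\}$ shows that the length of $B$ is a displacement function $\ell(B)$. Hence $F\circ\ell$ is negative definite.

Let $s_1,\dots,s_r$ be positive rationals and let $c_1,\dots,c_r$ be real numbers with sum $0$. Take $M$ intervals of length $s_i$ for each $i$, all disjoint, and give each the weight $c_i/M$. Negative definiteness gives
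$$\sum_{i,j}c_ic_jF(s_i+s_j)\le\frac1M\sum_ic_i^2F(2s_i).$$
Let $M\to\infty$. By continuity, $\sum_{i,j}c_ic_jF(s_i+s_j)\le0$ for all $s_i\ge0$. A continuous nonnegative function which vanishes at $0$ and satisfies these inequalities is a Bernstein function \cite[Chapter 4, \S4]{bcr}. Applying (ii) to $|g_1|+|g_2|$ on $\ZZ^2$ and using Proposition \ref{plane}, we see that $F$ is sublinear.
\qed

\medskip

\noindent{\bf Remarks}. (i) Every continuous concave unbounded $\theta\ge0$ with $\theta(0)=0$ and $\theta(s)=o(s)$ has the form $\int\min(1,ts)\,d\rho(t)$. The corresponding Bernstein function satisfies $(1-e^{-1})\theta\le F\le\theta$. Thus Theorem \ref{exact} achieves every sublinear concave rate, up to an absolute constant.

(ii) In Definition \ref{adapted}(b) one cannot admit all subgroups on which $\ell$ is unbounded. Let $G=\bigoplus_{n\ge1}\ZZ/2\ZZ$, let $\ell$ be proper, and let $0<\mu(A)<\infty$. Using (c), adjoin generators one at a time to obtain an infinite subgroup $\Lambda$ with $\sum_{g\in\Lambda\setminus\{e\}}\mu(A\cap gA)<\mu(A)$. Then $\Lambda$ has a wandering set of positive measure, and so is not ergodic on $\Om^2$.

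\section{negative definite functions}\label{root}

A negative definite function on $G$ has the form $\psi(g)=\|b(g)\|^2$, where $b$ is a continuous cocycle for an orthogonal representation $\pi$ on a separable real Hilbert space $\mathcal H$ \cite[\S2.10]{bhv}. We use the Gaussian form of the half-space construction of \cite[Proposition 1.4]{rs}.

Let $(X,\PP)$ be the Gaussian probability space of $\mathcal H$, with the action induced by $\pi$. Let $\hat v$ be the centred Gaussian variable of variance $\|v\|^2$ corresponding to $v\in\mathcal H$. Then $G$ acts on $X\times\RR$, preserving $\PP\otimes dt$, in such a way that
\begin{equation}\label{skew}
(gf)(x,t)=f\bigl(g^{-1}x,\,t+\widehat{b(g)}(x)\bigr).
\end{equation}
The set $\{t>0\}$ is displaced by $\EE|\widehat{b(g)}|$, which is a constant multiple of $\|b(g)\|$. After rescaling the measure, its displacement function is $\psi^{1/2}$.

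\begin{proposition}\label{powers}
Let $\alpha>0$. Then $\psi^\alpha$ is the displacement function of an ergodic action, for every $G$ and every unbounded negative definite function $\psi$ on $G$, if and only if $\alpha<1/2$.
\end{proposition}

{\sc Proof:} If $\alpha<1/2$, apply Theorem \ref{exact} to $\ell=\psi^{1/2}$ and $F(s)=s^{2\alpha}$. If $\alpha\ge1/2$, Proposition \ref{plane} shows that $\psi(g)=\|g\|^2$ on $\ZZ^2$ is a counterexample.
\qed

\medskip

For compactly generated groups, failure at $\alpha=1/2$ can only come from finite-dimensional subrepresentations. To show this, we assume for the rest of the section:

\medskip
\noindent(W) {\it $\pi$ has no nonzero finite-dimensional subrepresentation, and $\psi$ is unbounded on some subgroup generated by a compact set.}
\medskip

The first condition implies that $G$ acts ergodically on $X$ (see \cite{mv}), and that $\pi(g)\to0$ weakly along some sequence \cite{br}. The ergodicity problem for \eqref{skew} originates, for $\ZZ$, in \cite{lls}; our concern is with general groups. For countable groups and unbounded $\psi$, Marrakchi and Vaes \cite{mv} proved ergodicity when $\pi$ has stable spectral gap, and when $\pi$ is mixing and $G$ has an element of infinite order. Their examples on locally finite groups show that the second condition in (W) cannot be replaced by unboundedness on $G$.

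\begin{proposition}\label{energy}
Assume {\rm(W)}, and let $V=b(G)$. For all $a,\epsilon>0$ there are $R\ge1$ and a nonempty finite subset $W$ of $V$, contained in the closed ball $B(0,R)$, such that
$$\frac R{|W|^2}\sum_{v,v'\in W}e^{-a\|v-v'\|^2}<\epsilon.$$
\end{proposition}

{\sc Proof:} The isometries $v\mapsto\pi(g)v+b(g)$ act transitively on $V$. Let $r\ge1$ be any bound for $\|b\|$ on the compact set in (W). Call a set {\it separated} if its points are more than $r$ apart. We first show that separated subsets of $V$ do not have linear growth.

Suppose that every separated subset of $V\cap B(0,R)$ has at most $CR$ points, for all $R\ge r$. The same then holds for balls about any point of $V$. Let $Y$ be a maximal separated subset of $V$. Join two points of $V$ by an edge when they are at most $2r$ apart. The component of $0$ is unbounded, so this graph has geodesics of every length. Nonconsecutive vertices of a geodesic are more than $2r$ apart.

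Put $c=1/(4C)$, and fix an integer $p\ge2$ with $c^2p^2/4-2pr^2\ge1$. Take a geodesic with $np$ edges, where $n$ is large, and let $z_0,\dots,z_n$ be every $p$th vertex. The geodesic contains at least $np/2$ separated points, so for each $j$
$$\max_i\|z_j-z_i\|\ge\frac{np}{2C}-2pr\ge cnp.$$
Put $\delta_i=z_{i+1}-z_i$, so that $\|\delta_i\|\le2pr$ and
$$\|z_j-z_{i+1}\|^2-\|z_j-z_i\|^2=\|\delta_i\|^2-2\langle z_j-z_i,\delta_i\rangle.$$
Telescoping gives $\sum_i|\langle z_j-z_i,\delta_i\rangle|\ge c^2n^2p^2/4$ for each $j$, when $n$ is large. Hence some $i$ satisfies $\sum_j|\langle z_j-z_i,\delta_i\rangle|\ge c^2n^2p^2/4$.

Move the geodesic so that $z_i=0$, and choose $\eta\in Y$ within $r$ of $z_{i+1}$. Since $\|z_j\|\le2npr$, the choice of $p$ gives
$$\sum_j|\langle z_j,\eta\rangle|\ge n^2.$$
The vector $\eta$ lies in a finite set independent of $n$, so one $\eta$ serves for infinitely many $n$. We restrict to these $n$.

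Fix $g\in G$. The points $\pi(g)z_j+b(g)$ lie within $r$ of distinct points of $Y$, and for large $n$ these belong to $Y_n=Y\cap B(0,3npr)$. Therefore
\begin{equation}\label{lower}
\sum_{y\in Y_n}|\langle y,\pi(g)\eta\rangle|\ge n^2-O(n).
\end{equation}
For any $M$, we can choose $g_1,\dots,g_M$ successively so that
$$\sum_{k,l}|\langle\pi(g_k)\eta,\pi(g_l)\eta\rangle|\le2M\|\eta\|^2.$$
Then $\sum_k|\langle y,\pi(g_k)\eta\rangle|\le\sqrt{2M}\,\|\eta\|\,\|y\|$ for all $y$. Summing \eqref{lower} over the $g_k$ and letting $n\to\infty$ gives $M\le C(3pr)^2\sqrt{2M}\,\|\eta\|$. This is false for large $M$.

Consequently, for each integer $K\ge1$ there is a least integer $J\ge1$ such that $V\cap B(0,Jr)$ contains a separated set $W$ of $KJ$ points. By minimality and transitivity, a ball of radius $jr$ about a point of $W$ contains at most $Kj$ points of $W$, for every integer $j\ge1$. With $R=Jr$ we get
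$$\frac R{|W|^2}\sum_{v,v'\in W}e^{-a\|v-v'\|^2}\le\frac rK+r\sum_{j\ge1}(j+1)e^{-aj^2r^2}.$$
Take first $r$ and then $K$ large.
\qed

\begin{theorem}\label{gauss}
Under {\rm(W)}, the action \eqref{skew} is ergodic. In particular, $\psi^{1/2}$ is the displacement function of an ergodic action.
\end{theorem}

{\sc Proof:} Let $f(x,t)=e^{i\hat\eta(x)}\phi(t)$, where $\eta\in\mathcal H$ and $\phi$ is a Schwartz function whose Fourier transform vanishes on some interval $(-\delta,\delta)$. Plancherel's theorem in $t$ gives
\begin{align*}
|\langle gf,g'f\rangle|&\le\|\phi\|_2^2\sup_{|s|\ge\delta}e^{-\|\pi(g)\eta-\pi(g')\eta+s(b(g)-b(g'))\|^2/2}\\
&\le\|\phi\|_2^2\,e^{2\|\eta\|^2}e^{-\delta^2\|b(g)-b(g')\|^2/4}.
\end{align*}
Take $R$ and $W$ from Proposition \ref{energy}, with $a=\delta^2/4$. For $v\in W$ choose $g_v$ with $b(g_v)=v$, and let $f_W$ be the average of the $g_vf$. Then $R\|f_W\|_2^2\le C\epsilon$, where $C$ depends only on $f$.

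For $K>0$, the integral of $|f_W|$ over $\{|t|\le KR\}$ is thus at most $(2KC\epsilon)^{1/2}$. The integral of $|g_vf|$ over the complementary set is
$$\int|\phi(s)|\,\PP(|s-\hat v|>KR)\,ds\le\frac1K\int(1+|s|)\,|\phi(s)|\,ds.$$
Taking $K$ large and then $\epsilon$ small makes $\|f_W\|_1$ arbitrarily small.

Hence every bounded invariant function $\Phi$ annihilates $f$. So the bounded function $t\mapsto\EE(e^{i\hat\eta}\Phi(\cdot,t))$ has Fourier transform supported at the origin, and is constant. The functions $e^{i\hat\eta}$ span a dense subspace of $L^1(X)$, so $\Phi$ does not depend on $t$. Since $X$ is ergodic, $\Phi$ is constant.
\qed

\section{property (T)}

Let $H$ be a closed subgroup of $G$. The pair $(G,H)$ has property (T) if and only if every negative definite function on $G$ is bounded on $H$ \cite{j}. For $H=G$ this is the Delorme--Guichardet theorem \cite[\S2.12]{bhv}. The case $H=G$ of the next theorem answers Question (iii) of \cite{rs}.

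\begin{theorem}\label{T}
The following are equivalent:

\noindent(i) the pair $(G,H)$ has property (T);

\noindent(ii) for every action of $G$ on a measure space $(\Om,\mu)$ on which $H$ is ergodic, and every measurable set $S$ with $\mu(S\triangle gS)<\infty$ for all $g\in G$,
$$\sup_{g\in H}\mu(S\triangle gS)<\infty;$$

\noindent(iii) the conclusion of (ii) holds for every essentially free action of $G$ such that $H$ is ergodic on all Cartesian powers.
\end{theorem}

{\sc Proof:} Displacement functions are negative definite, so (i) implies (ii). Clearly (ii) implies (iii). If (i) fails, let $\psi$ be a negative definite function which is unbounded on $H$. Apply Theorem \ref{exact} with $\ell=\psi^{1/2}$, $\cL=\{G,H\}$ and $F(s)=s^{1/2}$. The resulting action violates (iii).
\qed

\medskip

The Haagerup property is equivalent to the existence of a proper negative definite function \cite[Theorem 2.1.1]{ccjjv}, and can be treated in the same way.

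\begin{theorem}\label{H}
A noncompact group $G$ has the Haagerup property if and only if some ergodic action has a proper displacement function. The action can be chosen essentially free, with $\mu(A\cap gA)\to0$ as $g\to\infty$ whenever $\mu(A)<\infty$, and such that $G$ and all its noncompact compactly generated closed subgroups are ergodic on every Cartesian power.
\end{theorem}

{\sc Proof:} A proper displacement function is a proper negative definite function. Conversely, if $\psi$ is proper and negative definite, apply Theorem \ref{exact} with $\ell=\psi^{1/2}$, $\cL=\{G\}$ and $F(s)=s^{1/2}$.
\qed

\medskip

\noindent{\bf Questions}. Theorem \ref{optimal} identifies the functions $F$ which work for every $\ell$. It leaves two problems about a single $\ell$.

(i) Is there an intrinsic description of the displacement functions of the ergodic actions of a given group?

(ii) Can the error in Theorem \ref{noloss} be made bounded?

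\begin{thebibliography}{CCJJV}

\bibitem[AIM]{aim} Y. Arano, Y. Isono and A. Marrakchi, Ergodic theory of affine isometric actions on Hilbert spaces, {\it Geom. Funct. Anal.} {\bf31} (2021), 1013--1094.

\bibitem[BHV]{bhv} B. Bekka, P. de la Harpe and A. Valette, {\em Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[BCR]{bcr} C. Berg, J. P. R. Christensen and P. Ressel, {\em Harmonic Analysis on Semigroups}, Springer, New York, 1984.

\bibitem[BR]{br} V. Bergelson and J. Rosenblatt, Mixing actions of groups, {\it Illinois J. Math.} {\bf32} (1988), 65--80.

\bibitem[CDH]{cdh} I. Chatterji, C. Dru\c tu and F. Haglund, Kazhdan and Haagerup properties from the median viewpoint, {\it Adv. Math.} {\bf225} (2010), 882--921.

\bibitem[CCJJV]{ccjjv} P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg and A. Valette, {\em Groups with the Haagerup Property}, Birkh\"auser, Basel, 2001.

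\bibitem[CMV]{cmv} P.-A. Cherix, F. Martin and A. Valette, Spaces with measured walls, the Haagerup property and property (T), {\it Ergodic Theory Dynam. Systems} {\bf24} (2004), 1895--1908.

\bibitem[D]{d} A. I. Danilenko, Haagerup property and Kazhdan pairs via ergodic infinite measure preserving actions, {\it Studia Math.} {\bf265} (2022), 211--226.

\bibitem[DL]{dl} M. Deza and M. Laurent, {\em Geometry of Cuts and Metrics}, Springer, Berlin, 1997.

\bibitem[J]{j} P. Jolissaint, On property (T) for pairs of topological groups, {\it Enseign. Math.} {\bf51} (2005), 31--45.

\bibitem[KPV]{kpv} D. Kyed, H. D. Petersen and S. Vaes, $L^2$-Betti numbers of locally compact groups and their cross section equivalence relations, {\it Trans. Amer. Math. Soc.} {\bf367} (2015), 4917--4956.

\bibitem[L]{l} R. Lachi\`eze-Rey, Strong mixing property for STIT tessellations, arXiv:0905.1145.

\bibitem[LLS]{lls} M. Lema\'nczyk, E. Lesigne and D. Skrenty, Multiplicative Gaussian cocycles, {\it Aequationes Math.} {\bf61} (2001), 162--178.

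\bibitem[M]{m} G. W. Mackey, Point realizations of transformation groups, {\it Illinois J. Math.} {\bf6} (1962), 327--335.

\bibitem[MV]{mv} A. Marrakchi and S. Vaes, Nonsingular Gaussian actions: beyond the mixing case, {\it Adv. Math.} {\bf397} (2022), 108190.

\bibitem[MR]{mr} C. Mukherjee and K. Recke, Haagerup property and group-invariant percolation, arXiv:2303.17429.

\bibitem[NW]{nw} W. Nagel and V. Weiss, Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration, {\it Adv. in Appl. Probab.} {\bf37} (2005), 859--883.

\bibitem[RS]{rs} G. Robertson and T. Steger, Negative definite kernels and a dynamical characterization of property (T) for countable groups, {\it Ergodic Theory Dynam. Systems} {\bf18} (1998), 247--253.

\end{thebibliography}
\end{document}
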